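# Influence Maximization with Nearly Optimal Error Tolerance and Fewer Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the guarantees of Spaeh, Haris, Ene and Nguyen (2026) for choosing $k$ seeds among $n$ nodes. Their framework loses $3k$ times the additive error of its influence estimates. For fixed accuracy $\epsilon$, we reduce this factor to $\widetilde O(\min\{k,\sqrt n\})$, and we reduce the factor $k^2$ in their sample complexity for general models to $\min\{k^2,n\}$. Both bounds are optimal up to logarithmic factors for black-box algorithms that make polynomially many evaluations. For the independent cascade (IC) model, we show that $\widetilde O(\epsilon^{-2})$ live-edge samples suffice for every budget and every number $\tau$ of diffusion steps, in place of $\widetilde O(\tau k\epsilon^{-2})$. We also give nearly-linear time algorithms with an $\epsilon^{-2}$ dependence on the accuracy. This improves the $\epsilon^{-4}$ of Spaeh et al. for observed cascades and the $\epsilon^{-3}$ of Zhang (2026) for IC.

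## 1 Introduction

Information, products and infections spread through a network from a few initially active nodes. Influence maximization asks for $k$ such seeds that activate as many nodes as possible in expectation. In the standard models the objective is monotone and submodular, and Greedy attains the best approximation ratio possible in polynomial time, $1-1/e$ (Kempe et al., 2015). Usually, however, the objective can only be estimated. The cost of an algorithm then depends on how accurate its estimates must be, and on the number of samples and graph searches needed to produce them.

Spaeh et al. (2026) address these questions with a low-adaptivity Greedy algorithm, which they apply to general stochastic models, observed cascades and the IC model. It needs every marginal gain to within about $\epsilon\,\mathrm{OPT}/k$. We show that accuracy on average is enough, and that a random solution supplies such accuracy more cheaply. For live-edge models we use a separate observation: when reverse searches are expensive, Greedy starts ahead of its worst-case schedule, and the surplus can pay for seeds whose only purpose is to shorten the searches.

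### 1.1 Our contributions

Let $W$ bound the variance of one sample and put $\nu=W/\mathrm{OPT}^2$. Let $\delta$ be the failure probability and put $H=\ln(en/k)+\frac1k\ln(1/\delta)$. The notation $\widetilde O$ hides powers of $\log(n/(\epsilon\delta))$. The table compares bounds for a $(1-1/e-\epsilon)$-approximation. Its other symbols are defined in Section 2.

| Quantity | Previous bound | This work |
|---|---|---|
| Loss from additive error $c$, for fixed $\epsilon$ | $3kc$ (Spaeh et al.) | $\widetilde O(\sqrt n)\,c$ |
| General models, samples | $\widetilde O(\epsilon^{-2}+\epsilon^{-4}k^2\nu)$ (Spaeh et al.) | $\widetilde O(\epsilon^{-2}+\min\{\epsilon^{-2}k^2,\epsilon^{-4}n\}\nu)$ |
| General models, evaluations, for $\nu\ge1$ | $\widetilde O(\epsilon^{-4}nk^2\nu)$ (Spaeh et al.) | $\widetilde O(\epsilon^{-3}nk\nu)$ |
| Observed cascades, time | $\widetilde O(\epsilon^{-4}m_{\rm tot})$ (Spaeh et al.; see also Section 1.2) | $O(m_{\rm tot}+\epsilon^{-2}(n+m_\star)H)$ |
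| IC, time | $O(\epsilon^{-3}(n+m)H)$ (Zhang) | $O(m+\epsilon^{-2}(n+\overline m)H)$ |
| IC, live-edge samples | $\widetilde O(\epsilon^{-2}\tau k)$ (Spaeh et al.), $\widetilde O(\epsilon^{-2}k)$ (Sadeh et al.) | $\widetilde O(\epsilon^{-2})$ |

We also prove lower bounds showing that the factors $\min\{k,\sqrt n\}$ and $\min\{k^2,n\}$ are the right ones in the first two rows.

### 1.2 Related Work

**General Stochastic Models.** Sadeh et al. (2020) analyze Greedy under variance bounds. Spaeh et al. (2026) save nearly a factor $k$ by adapting the algorithm of Chen et al. (2021). For adversarial relative error, Horel and Singer (2016) show that Greedy tolerates error of order $1/k$, and that error $n^{-1/2+\Omega(1)}$ can force superpolynomially many queries. Our lower bound adapts their hidden-set argument.

Our template is a form of continuous greedy (Calinescu et al., 2011). Online learners and multiplicative updates were used in submodular maximization by Streeter and Golovin (2008), Chekuri et al. (2015) and Ene et al. (2019). Our update combines the product rule of Cesa-Bianchi et al. (2007) with the fixed-share rule of Herbster and Warmuth (1998). We handle heavy tails in the manner of Catoni (2012), and we use the score-function estimator (Williams, 1992).

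**Independent Cascades.** Reverse sampling (Borgs et al., 2014; Tang et al., 2014) takes time $\widetilde O(\epsilon^{-2}k(n+m))$. Guo et al. (2020) speed it up with subset sampling, and by stopping each search at a seed that has already been chosen. Seddighin (2026) and Zhang (2026) independently removed the factor $k$ for all budgets. Zhang's work is the closest to ours. It stops searches at $O(\epsilon k)$ random seeds drawn in proportion to their search costs, which trades the factor $k$ for $1/\epsilon$. We use that device and show that neither factor is needed. Sadeh et al. (2020, Section 2) note that reverse searches can be assembled from the in-edge lists of $O(\epsilon^{-2}k\log(n/\delta))$ live-edge samples. We use their decomposition.

**Observed Cascades.** Cohen et al. (2014) state a running time of $O(n\ell+m_{\rm tot}+\epsilon^{-2}m_\star\log^2n)$ for unrestricted influence. Spaeh et al. dispute the analysis because it reuses sketches. Our proof does not depend on that analysis. It has one logarithmic factor fewer and covers every $\tau$.

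## 2 Preliminaries

Throughout, $n\ge2$, $\epsilon\le1/10$ and $\delta\le1/2$, and $C$ denotes a sufficiently large absolute constant. Running times are in the real RAM model.

### 2.1 Influence maximization in stochastic diffusion models

Let $f=I^{(\tau)}$ be the $\tau$-step influence function on a set $V$ of $n$ nodes. It is monotone and submodular, with $f(\emptyset)=0$. Write $f(A\mid S)=f(A\cup S)-f(S)$. A set is *feasible* if it has at most $k$ nodes. Fix an optimal set $S^*$ of size exactly $k$, so that $1\le\mathrm{OPT}=f(S^*)\le n$.

We use the two kinds of access considered by Spaeh et al.

- A *sample* is an independent random function $\widehat f$ with $\mathbb E\widehat f(S)=f(S)$, available through a value oracle. It need not be monotone or submodular. We are given $W$ such that $\mathrm{Var}\,\widehat f(A\mid S)\le W$ whenever $A\cup S$ is feasible. After subtracting $\widehat f(\emptyset)$, we may assume that $\widehat f(\emptyset)=0$.
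- An *estimation routine* with additive error $c$ and failure probability $\delta_{\rm est}$ receives a set $S$ and a list of sets $A$ with $A\cup S$ feasible. With probability at least $1-\delta_{\rm est}$, it returns all the values $f(A\mid S)$ to within $c$. The errors are otherwise arbitrary.

In the IC model, each of the $m$ edges $e$ is live independently with probability $p_e$, and $\overline m=\sum_ep_e$. Here $f(S)$ is the expected number of nodes within distance $\tau$ of $S$ in the live-edge graph.

### 2.2 Influence maximization on observed cascades

The input consists of directed graphs $G_i=(V_i,E_i)$ for $1\le i\le\ell$, of total size $m_{\rm tot}=\sum_i(|V_i|+|E_i|)$. The value $f(S)$ is the average over $i$ of the number of nodes within distance $\tau$ of $S\cap V_i$ in $G_i$. Let
$$m_\star=\sum_v\max_i\deg^{\rm in}_{G_i}(v)\le\Big|\bigcup_iE_i\Big|.$$

## 3 Our algorithms

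This section describes the algorithms and states their guarantees. All proofs are in the appendix.

### 3.1 Algorithmic template

A vector $y\in\mathbb R_{\ge0}^V$ with $\sum_vy(v)\le1$ defines a distribution on $V\cup\{\bot\}$, where the blank $\bot$ receives the remaining mass $y(\bot)$. Let $S_y$ and $S_y^-$ be the sets of nodes seen in $k$ and $k-1$ independent draws, respectively. Define
$$F(y)=\mathbb Ef(S_y),\qquad g_y(v)=\mathbb Ef(v\mid S_y^-).$$

Let $T$ be the least positive integer with $\epsilon^2T\ge3\ln(4nT^2/\delta)$. Then $\epsilon^{-2}\le T=O(\epsilon^{-2}\log(n/(\epsilon\delta)))$. Put
$$\gamma=(1-2\epsilon)/T,\qquad D=n/\epsilon+3kT,\qquad\phi(z)=\max\{1+z,\tfrac12\}.$$

> **Algorithm 1** (with a guess $\Gamma\ge\mathrm{OPT}$).
>
> 1. Set $\eta=\epsilon k/\Gamma$, $y_0\equiv\epsilon/n$ and $p_1\equiv1/n$.
> 2. For $t=1,\dots,T$:
>    - Set $y_t=y_{t-1}+\gamma p_t$, and obtain an estimate $X_t$ of $g_t:=g_{y_t}$.
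>    - Set $\phi_t(v)=\phi(\eta X_t(v))$ and $\Phi_t=\sum_vp_t(v)\phi_t(v)$.
>    - Set $p_{t+1}(v)=(1-\frac1T)\,p_t(v)\phi_t(v)/\Phi_t+\frac1{Tn}$.
> 3. Return $\lceil2\epsilon^{-1}\ln(1/\delta)\rceil$ independent copies of $S_{y_T}$ as candidates.

**Estimation subroutine.** For a distribution $q$ on $V$, write $\|x\|_q^2=\sum_vq(v)x(v)^2$. Let $u$ be uniform on $S^*$. Let $\mathbb E_t$ denote expectation conditioned on everything that precedes the estimate $X_t$.

**Definition 3.1.** The estimates are *$(\Gamma,\beta)$-accurate* if, for every $t$ and both $q\in\{p_t,u\}$,
$$|\mathbb E_t\langle q,X_t-g_t\rangle|\le\beta/k,\qquad\mathbb E_t\|X_t-g_t\|_q^2\le(\Gamma/k)^2.$$

The definition allows individual estimates to be far off. Even the typical error may be as large as the typical gain.

**Theorem 3.2.** If $\Gamma\ge\mathrm{OPT}$ and the estimates are $(\Gamma,\beta)$-accurate, then with probability at least $1-2\delta$ some candidate $S$ satisfies
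$$f(S)\ge(1-1/e)\mathrm{OPT}-104\epsilon\Gamma-2\beta.$$

**Algorithm guarantee.** The numbers of times that different nodes are drawn are nearly uncorrelated. An error of bounded size therefore cannot shift the estimated gains of many nodes at once (Lemma B.3). This gives our counterpart of the main guarantee of Spaeh et al.

**Theorem 3.3.** Suppose we are given an estimation routine with additive error $c$ and failure probability $\delta_{\rm est}$. There is a polynomial-time algorithm that makes $N=O(\epsilon^{-2}\log(n/(\epsilon\delta)))$ calls to it and, with probability at least $1-N\delta_{\rm est}-\delta$, returns a feasible set $S$ with
$$f(S)\ge(1-1/e-\epsilon)\mathrm{OPT}-O\big(\sqrt{n/\epsilon+kN}\,\big)\,c.$$

**Comparison with prior work.** Spaeh et al. lose $3kc$ with essentially the same number of calls. Using their algorithm for small $k$ and ours otherwise gives a loss of $\widetilde O(\min\{k,\sqrt n\})c$ for fixed $\epsilon$. Their calls list at most $n$ sets and may also have multiplicative error. Ours list polynomially many sets and have additive error only.

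An oracle with relative error $\zeta$ has additive error $\zeta\,\mathrm{OPT}$ on feasible sets. Hence, for fixed $\epsilon$ and $\delta$, a relative error of order $(n\log n)^{-1/2}$ can be tolerated for every $k$. This shows that the exponent $1/2$ in the lower bound of Horel and Singer is tight. (For a general submodular function, the singleton values supply the range of guesses for $\mathrm{OPT}$.)

### 3.2 Our algorithm for general stochastic diffusion models

Each round takes a few fresh samples and evaluates them on many copies of $S_{y_t}$. One evaluation gives information about all the nodes drawn in it, which also reduces the number of oracle calls.

**Theorem 3.4.** Given $W$, $\epsilon$ and $\delta$, there is an algorithm that, with probability at least $1-\delta$, returns a $(1-1/e-\epsilon)$-approximate solution using
$$\widetilde O\left(\frac1{\epsilon^2}\Big(1+\min\Big\{k^2,\ \frac n\epsilon+\frac k{\epsilon^2}\Big\}\nu\Big)\right)\text{ samples}\quad\text{and}\quad\widetilde O\left(\frac{nk}{\epsilon^3}(1+\nu)\right)\text{ evaluations}.$$
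It evaluates only feasible sets.

**Comparison with prior work.** The term in $\nu$ of the sample bound improves on Spaeh et al. by a factor $\epsilon^{-2}$ for every $k$, and by a factor $n$ when $k=\Theta(n)$. The number of evaluations improves by a factor $k/\epsilon$ when $\nu\ge1$. It does not improve when $\nu\le\epsilon/k$.

**Theorem 3.5.** Let $n$ be even, $Q\ge n$ and $C\ln Q\le k\le n/20$. Put $\kappa=\min\{k/\ln Q,\sqrt{n/\ln Q}\}$. There is a family of influence functions with $\mathrm{OPT}=n/2+k$ for which the following holds. Consider black-box algorithms that query at most $Q$ sets and return a $1/2$-approximate solution with probability at least $2/3$.

1. For every $W>0$, such an algorithm needs $\Omega(\kappa^2\nu)$ samples in the worst case.
2. No such algorithm works with every estimation routine of additive error $C\cdot\mathrm{OPT}/\kappa$.

The hard samples are general unbiased estimates, as the model of Section 2.1 permits. Samples with more structure can be more useful, as Theorem 3.8 shows.

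### 3.3 Our algorithm for observed cascades

A reverse search lists the nodes that reach a random target. If we commit to including a set $B$ of *blockers* in the solution, each search may stop at its first blocker. Let $\mathrm{OPT}_j$ be the optimum for budget $j$. With about $j$ random blockers, the cost of a search is governed by $\mathrm{OPT}_j/j$.

If this ratio is $O(\mathrm{OPT}/k)$, the searches are as cheap as we need. If it is at least $4\,\mathrm{OPT}/k$, the first $j$ Greedy steps gain enough to make up for $j$ wasted seeds. We choose the number of blockers where the two cases meet. It can be far larger than $\epsilon k$.

**Theorem 3.6.** For observed cascades and every $\tau$, a $(1-1/e-\epsilon)$-approximate solution can be found with probability at least $1-\delta$ in expected time $O(m_{\rm tot}+\epsilon^{-2}(n+m_\star)H)$.

Once the input has been read, the running time depends on the size of the underlying network but not on the number of cascades.

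### 3.4 Our algorithms for independent cascade models

**Theorem 3.7.** For the IC model and every $\tau$, a $(1-1/e-\epsilon)$-approximate solution can be found with probability at least $1-\delta$ in expected time $O(m+\epsilon^{-2}(n+\overline m)H)$.

Now suppose the edge probabilities are unknown and we see only live-edge samples. Each expansion of a node uses up one sample of its in-edges. We therefore choose the blockers so that *every* node is expanded rarely.

**Theorem 3.8.** For the IC model and every $k$ and $\tau$, a $(1-1/e-\epsilon)$-approximate solution can be found with probability at least $1-\delta$ from
$$\ell=O\big(\epsilon^{-2}\log^2(n/\delta)+\log^4(n/\delta)\big)$$
independent live-edge graphs $(V,E_i)$, without knowing the edge probabilities. The running time is $O(n\ell+\sum_i|E_i|)$.

**Comparison with prior work.** Theorem 3.7 removes a factor $1/\epsilon$ from Zhang's bound and keeps the same factor $H$. The change from $m$ to $\overline m$ comes from standard subset sampling. Theorem 3.8 replaces the factor $\tau k$ of Spaeh et al., and the factor $k$ of Sadeh et al., by logarithms. It concerns optimization only: we do not claim that the average of these samples approximates $f$ on all feasible sets.

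## 4 Conclusion

For fixed accuracy and polynomially many evaluations, we have determined the error tolerance and the black-box sample complexity of influence maximization up to logarithmic factors. For IC, the number of live-edge samples need not depend on the budget or on the number of steps. Our results are theoretical, and we have not run experiments. The best dependence on $\epsilon$ in Theorems 3.3 and 3.4 remains open.

## Outline of the appendix

Appendix A lists standard tools. Appendix B proves Theorems 3.2 and 3.3, and Appendix C proves Theorems 3.4 and 3.5. Appendix D proves Theorem 3.6, and Appendix E proves Theorems 3.7 and 3.8. Appendices D and E do not use B or C.

## A Concentration bounds and standard tools

**Chernoff bound.** If $X$ is binomial or hypergeometric with mean $\mu$, then $\Pr[|X-\mu|\ge t]\le2\exp(-t^2/(2\mu+t))$.

**Median of means.** The mean of a variable of variance at most $W$ can be estimated to within $a$, with probability $1-\delta$, from $O((1+W/a^2)\log(1/\delta))$ independent copies.

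**Greedy** (Nemhauser et al., 1978). Suppose a monotone submodular function has value at least $x$ on some set of at most $j$ nodes. From any starting set, a Greedy step multiplies the shortfall below $x$ by at most $1-1/j$. On an explicit coverage instance, a bucket queue performs all steps in time linear in $n$ plus the size of the instance.

**Subset sampling** (Bringmann and Panagiotou, 2017). After linear preprocessing of $p_1,\dots,p_d$, a set containing each $i$ independently with probability $p_i$ can be drawn in expected time $O(1+\sum_ip_i)$.

## B Analysis of the template

**Lemma B.1.** Let $\Delta_t=\mathrm{OPT}-F(y_t)$. The vectors $g_t$ are nonnegative and coordinatewise nonincreasing in $t$. Moreover,
$$\Delta_{t-1}-\Delta_t\ge\gamma k\langle p_t,g_t\rangle,\qquad\langle u,g_t\rangle\ge\Delta_t/k.$$

*Proof.* If $y\le y'$, couple the draws so that every nonblank draw under $y$ is the same under $y'$. Monotonicity and submodularity then give $g_y\ge g_{y'}\ge0$. Differentiating the law of each of the $k$ draws gives $\nabla F(y)=kg_y$. Integrating from $y_{t-1}$ to $y_t$ proves the first inequality. For the second,
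$$\sum_{v\in S^*}g_y(v)\ge\mathrm{OPT}-\mathbb Ef(S_y^-)\ge\mathrm{OPT}-F(y).\qquad\square$$

**Lemma B.2.** For $x\ge0$ and all real $\xi$ and $z$:

1. $\phi(x+\xi)\le1+x+\xi+\xi^2/2$.
2. $1-1/\phi(z)\ge z-2z^2$.
3. $1-1/\phi(x+\xi)\ge\dfrac{a^2-16\xi^2}{a(2+a)}$ for every $0<a\le x$.

*Proof.* Part 1 follows from $1+\xi+\xi^2/2\ge1/2$.

For part 2, use $1-1/(1+z)=z-z^2/(1+z)$ when $z\ge-1/2$, and $z-2z^2\le-1$ otherwise.

In part 3, if $\xi\ge-a/2$, the left side is at least $a/(2+a)$. Otherwise $a<2|\xi|$, and the left side is at least $1-1/\phi(\xi)\ge-\min\{2|\xi|,1\}$. This suffices, because
$$a^2+a(2+a)\min\{2|\xi|,1\}\le2a^2+4a|\xi|\le16\xi^2.\qquad\square$$

*Proof of Theorem 3.2.* Put $\xi_t=\eta(X_t-g_t)$, $\beta'=\eta\beta/k$ and $\psi_t(v)=1-\mathbb E_t[1/\phi_t(v)]$. For $q\in\{p_t,u\}$, accuracy says that $|\mathbb E_t\langle q,\xi_t\rangle|\le\beta'$ and $\mathbb E_t\|\xi_t\|_q^2\le\epsilon^2$.

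*Step 1: a bound on every interval.* We always have $1/(Tn)\le p_t(v)\le1$ and $p_{t+1}(v)\ge(1-1/T)p_t(v)\phi_t(v)/\Phi_t$. Since $(1-1/T)^T\ge1/4$, every interval $\mathcal I$ of rounds and every node $v$ satisfy
$$\sum_{t\in\mathcal I}\ln\Phi_t\ge\sum_{t\in\mathcal I}\ln\phi_t(v)-\ln(4Tn).$$
Each of the products
$$\prod_{t\in\mathcal I}\frac{\Phi_t}{\mathbb E_t\Phi_t},\qquad\prod_{t\in\mathcal I}\frac{1/\phi_t(v)}{\mathbb E_t[1/\phi_t(v)]}$$
has expectation 1. By Markov's inequality and a union bound over $\mathcal I$ and $v$, all of them are at most $(n+1)T^2/\delta$ with probability at least $1-\delta$. Fix an outcome in this event. The inequality $\ln x\le x-1$ and the choice of $T$ give
$$\sum_{t\in\mathcal I}(\mathbb E_t\Phi_t-1)\ge\sum_{t\in\mathcal I}\psi_t(v)-\epsilon^2T.$$
Apply Lemma B.2(1) on the left and average over $v$. For all intervals $\mathcal I$ and all distributions $q$ simultaneously,
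$$\sum_{t\in\mathcal I}\big(\eta\langle p_t,g_t\rangle+\beta'+\epsilon^2/2\big)\ge\sum_{t\in\mathcal I}\langle q,\psi_t\rangle-\epsilon^2T.\tag{1}$$

*Step 2: early rounds.* Call round $t$ *early* if $\eta\|g_t\|_u>6\epsilon$, and *late* otherwise. By Lemma B.1, the early rounds form an initial segment. Suppose it is nonempty and ends at $t_0$. Put $a_v=\eta g_{t_0}(v)$ and $\sigma=\|a\|_u>6\epsilon$. Let $q$ be the distribution on $S^*$ proportional to $a_v(2+a_v)$.

Lemma B.2(3) gives
$$\psi_t(v)\ge\frac{a^2-16\,\mathbb E_t\xi_t(v)^2}{a(2+a)}$$
for all numbers $a\in(0,\eta g_t(v)]$ at once. So for $t\le t_0$ and $a_v>0$ we may substitute $a=a_v$, even though $a_v$ depends on later rounds. Since $\langle u,a\rangle\le\sigma$, we obtain
$$\langle q,\psi_t\rangle\ge\frac{\sigma^2-16\epsilon^2}{2\sigma+\sigma^2}\ge\frac59\cdot\frac{6\epsilon}{2+6\epsilon}\ge\epsilon\ge\frac{\eta\Delta_t}k.$$

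*Step 3: late rounds.* In a late round, $\mathbb E_t\|\eta X_t\|_u^2\le(7\epsilon)^2$. Lemmas B.2(2) and B.1 give
$$\langle u,\psi_t\rangle\ge\eta\Delta_t/k-\beta'-98\epsilon^2.$$

*Step 4: the recurrence.* For $0\le s\le T$, split the rounds after $s$ into an early and a late interval. Apply (1) to the first with the distribution of Step 2, and to the second with $u$. Add the results, multiply by $\gamma k/\eta$, and use Lemma B.1 and $\gamma T\le1$. This gives
$$\Delta_s-\Delta_T\ge\gamma\sum_{t>s}\Delta_t-E,\qquad\text{where }E=2\beta+101\epsilon\Gamma.$$
Backward induction on $s$ yields $\Delta_s\ge(1+\gamma)^{T-s}(\Delta_T-E)$. Also $(1+\gamma)^{-T}\le e^{-1+3\epsilon}\le1/e+2\epsilon$. Taking $s=0$, we get
$$\Delta_T\le\mathrm{OPT}/e+103\epsilon\Gamma+2\beta.$$

Finally, $\mathrm{OPT}-f(S_{y_T})$ is nonnegative and has mean $\Delta_T\le\Gamma$. By Markov's inequality, it exceeds $\Delta_T+\epsilon\Gamma$ with probability at most $1/(1+\epsilon)$. This happens for all the candidates with probability at most $\delta$. $\square$

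We next construct the estimates. Fix a round and let $y=y_t$. For independent draws $\mathbf z=(z_1,\dots,z_k)$ from $y$, define
$$s_v(\mathbf z)=\frac1k\sum_{i=1}^k\left(\frac{\mathbf 1[z_i=v]}{y(v)}-\frac{\mathbf 1[z_i=\bot]}{y(\bot)}\right).$$
For any set function $h$, write $h(\mathbf z)$ for its value on the set of nodes in $\mathbf z$, and put $g^h(v)=\mathbb Eh(v\mid S_y^-)$. Let $\Sigma_q$ be the second-moment matrix of the vector $(\sqrt{q(v)}\,s_v)_{v\in V}$.

**Lemma B.3.** We have $\mathbb E[h(\mathbf z)s(\mathbf z)]=g^h$, $|s_v|\le n/\epsilon$ and $\mathbb Es_v^2\le2n/(\epsilon k)$. For $q\in\{p_t,u\}$, the operator norm of $\Sigma_q$ is at most $D/k^2$, and
$$\|g^h\|_q^2\le\frac D{k^2}\,\mathbb Eh(\mathbf z)^2.\tag{2}$$

*Proof.* The $i$-th summand of $s_v$, multiplied by $h(\mathbf z)$, has expectation $\mathbb E[h\mid z_i=v]-\mathbb E[h\mid z_i=\bot]=g^h(v)$. The summands for different $i$ are independent and have mean zero, so
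$$\mathbb E[s_vs_{v'}]=\frac1k\left(\frac{\mathbf 1[v=v']}{y(v)}+\frac1{y(\bot)}\right).$$
By construction, $y(\bot)\ge\epsilon$ and $y(v)\ge\max\{\epsilon/n,\ p_t(v)/(2T)\}$. This gives the bounds on $s_v$. The matrix $\Sigma_q$ is a diagonal matrix plus a matrix of rank one, so
$$\|\Sigma_q\|\le\frac1k\left(\max_v\frac{q(v)}{y(v)}+\frac1\epsilon\right)\le\frac1k\left(\max\Big\{\frac n{\epsilon k},2T\Big\}+T\right)\le\frac D{k^2}.$$
For a Euclidean unit vector $\theta$, the Cauchy–Schwarz inequality gives
$$\Big(\sum_v\theta_v\sqrt{q(v)}\,g^h(v)\Big)^2\le\mathbb Eh(\mathbf z)^2\cdot\theta^\top\Sigma_q\theta.$$
Maximizing over $\theta$ proves (2). $\square$

*Proof of Theorem 3.3.* In the analysis, clip every answer of the routine to within $c$ of the true value. This changes the execution with probability at most $N\delta_{\rm est}$.

In each round, draw $J=\lceil(nk/\epsilon)^4\rceil$ independent tuples $\mathbf z_j$. One call returns values $f(\mathbf z_j)+\xi_j$ with $|\xi_j|\le c$. Set
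$$X_t=\frac1J\sum_j(f(\mathbf z_j)+\xi_j)\,s(\mathbf z_j).$$
Fix $q\in\{p_t,u\}$. The part of $X_t$ that involves $f$ has mean $g_t$, and its mean squared error in $\|\cdot\|_q$ is at most $\mathrm{OPT}^2(n/\epsilon)^2/J\le(\mathrm{OPT}/k)^2$.

Let $\widehat\Sigma_q$ be the empirical version of $\Sigma_q$. However the errors $\xi_j$ depend on the tuples, the Cauchy–Schwarz argument above gives
$$\Big\|\frac1J\sum_j\xi_js(\mathbf z_j)\Big\|_q^2\le c^2\|\widehat\Sigma_q\|.$$
The matrix $\widehat\Sigma_q$ is an average of $J$ independent matrices of Frobenius norm at most $(n/\epsilon)^2$. Hence
$$\mathbb E\|\widehat\Sigma_q\|\le\|\Sigma_q\|+(n/\epsilon)^2/\sqrt J\le2D/k^2.$$
The estimates are therefore $(\Gamma,\beta)$-accurate for $\beta=c\sqrt{2D}$ and every $\Gamma\ge\mathrm{OPT}+\beta$.

If $\beta>\mathrm{OPT}$, the theorem is trivial. Otherwise, any $\Gamma\in[2\,\mathrm{OPT},4\,\mathrm{OPT}]$ works. Run Algorithm 1 in parallel for all powers of two $\Gamma\in[2,4n]$, merging the calls of each round. Use one more call to select the best candidate, which loses at most $2c$. Theorem 3.2 completes the proof after rescaling $\epsilon$ and $\delta$ by constants. $\square$

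## C Influence maximization in general stochastic diffusion models

### C.1 The algorithm

*Proof of Theorem 3.4.* Given a guess $\Gamma\ge\mathrm{OPT}$, set
$$L=1+\Big\lceil2\min\{k^2,D\}\frac W{\Gamma^2}\Big\rceil,\qquad J=\Big\lceil\frac{4nk}\epsilon\Big(1+\frac W{\Gamma^2}\Big)\Big\rceil.$$
In each round, take $L$ fresh samples and evaluate each on its own $\lceil J/L\rceil$ independent tuples. Let $X_t$ be the average of the resulting vectors $\widehat f(\mathbf z)s(\mathbf z)$. This takes $O(J+L)=O(J)$ evaluations, and $X_t$ is unbiased by Lemma B.3.

Let $h$ be the average of the $L$ samples minus $f$. Given the samples, $X_t$ has mean $g_t+g^h$. We bound $g^h$ in two ways.

- Jensen's inequality gives $\mathbb Eg^h(v)^2\le W/L$ for every $v$.
- Inequality (2) gives $\mathbb E\|g^h\|_q^2\le DW/(k^2L)$ for $q\in\{p_t,u\}$.

By the choice of $L$, it follows that $\mathbb E\|g^h\|_q^2\le\Gamma^2/(2k^2)$.

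Every feasible set $S$ has $\mathbb E\widehat f(S)^2\le W+\Gamma^2$. So the variance of $X_t(v)$ given the samples has expectation at most
$$\frac{W+\Gamma^2}J\cdot\frac{2n}{\epsilon k}\le\frac{\Gamma^2}{2k^2}.$$
Adding the two contributions shows that the estimates are $(\Gamma,0)$-accurate.

It remains to find $\Gamma$. We may assume $\epsilon\le10^{-4}$. Run Algorithm 1 for $\Gamma=n,n/2,n/4,\dots$, as long as $\Gamma\ge1$. After each run, estimate all its candidates to within $\epsilon\Gamma$ by median of means, using $\widetilde O(1+W/(\epsilon\Gamma)^2)$ fresh samples shared among the candidates. As soon as the largest estimate is at least $\Gamma/4$, return that candidate. Give each step failure probability $\delta/(C\log n)$, and assume that no step with $\Gamma\ge\mathrm{OPT}$ fails.

If the search reaches the guess with $\mathrm{OPT}\le\Gamma<2\,\mathrm{OPT}$, the largest estimate is at least $(1-1/e)\Gamma/2-105\epsilon\Gamma\ge\Gamma/4$, and the search stops. Thus every guess used is at least $\mathrm{OPT}$. At the last guess, $\mathrm{OPT}\ge\Gamma/4-\epsilon\Gamma\ge\Gamma/5$. The returned set therefore has value at least
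$$(1-1/e)\mathrm{OPT}-106\epsilon\Gamma\ge(1-1/e-530\epsilon)\mathrm{OPT}.$$
There are $O(\log n)$ runs, each with $TL$ samples and $O(TJ)$ evaluations. The cost of selecting candidates also lies within the stated bounds. Rescaling $\epsilon$ finishes the proof. $\square$

### C.2 The lower bound

*Proof of Theorem 3.5.* Split $V$ into halves $V'$ and $V''$, and let $P$ be a uniformly random $k$-subset of $V'$. Consider the linear threshold model in which every node of $V''$ has an edge of weight $1/k$ from every node of $P$. With $x(S)=|S\cap P|$, its influence function is
$$f(S)=|S|+\frac{x(S)}k\,|V''\setminus S|,$$
and $\mathrm{OPT}=k+n/2$. Let $\mu(S)=\mathbb Ex(S)$. Obtain $f_0$ from $f$ by replacing $x$ with $\mu$, so that $f_0$ does not depend on $P$.

Feasible sets have $\mu(S)\le2k^2/n$. By the Chernoff bound, there is $t=\Theta(k\sqrt{\ln Q/n}+\ln Q)=\Theta(k/\kappa)$ such that every fixed feasible $S$ satisfies
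$$\Pr\big[|x(S)-\mu(S)|>t\big]\le\frac1{10(Q+1)}.$$
For large $C$, the hypotheses give $t\le k/10$.

Define $h(S)=0$ if $S$ is feasible and $|x(S)-\mu(S)|>t$, and $h(S)=f(S)-f_0(S)$ otherwise. Then $|h|\le tn/(2k)$ on feasible sets.

*The oracle $f-h$ hides $P$.* Fix the algorithm's coins and run it on $f_0$. Its queries and its output do not depend on $P$. With probability at least $9/10$, its feasible queries and its output all satisfy $|x-\mu|\le t$. In that event the run on $f-h$ is identical, and the output has value at most
$$k+\Big(\frac{2k}n+\frac1{10}\Big)\frac n2\le\frac{3n}{20}<\frac{\mathrm{OPT}}2.$$
The marginal gains of $f-h$ have error at most $tn/k=O(\mathrm{OPT}/\kappa)$. This proves part 2.

*The hard samples.* Put $\pi=\min\{1,(tn/k)^2/W\}$. Let a sample equal $f-h+h/\pi$ with probability $\pi$, and $f-h$ otherwise. It is unbiased, and its marginal gains on feasible sets have variance at most $(tn/k)^2(1-\pi)/\pi\le W$.

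If the algorithm takes at most $1/(10\pi)$ samples, they all equal $f-h$ with probability at least $9/10$. Its success probability, averaged over $P$, is then at most $1/5$. Since $1/\pi=\Omega(\kappa^2\nu)$, part 1 follows. $\square$

## D Influence maximization on observed cascades

We work in a setting that also covers IC. Let $R$ be a random nonempty sequence of distinct nodes, and suppose that $f$ is proportional to
$$\rho(S)=\Pr[R\cap S\ne\emptyset].$$
For $j\ge0$, let $\rho_j=\max_{|S|\le j}\rho(S)$. By submodularity, $\rho_j/j$ is nonincreasing for $j\ge1$. Since $\rho_n=1$, we have $\rho_j\ge j/n$ for $j\le n$.

A *search blocked by $B$* reveals a fresh copy of $R$ in order and stops at the first node of $B$. The nodes before that one are *expanded*. If $R$ misses $B$, all its nodes are expanded. The *load* $\lambda_B(v)$ is the probability that $v$ is expanded. Loads can only decrease as $B$ grows.

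We assume that expanding $v$ takes expected time $O(w(v))$, for known weights $w(v)\ge1$ with sum $w(V)$. A search then takes expected time $O(1+\sum_vw(v)\lambda_B(v))$.

For a batch of searches, let $\widehat\rho(S)$ be the fraction of the underlying complete sequences that meet $S$. The blocked searches determine $\widehat\rho(S)$ for every $S\supseteq B$, so they suffice to run Greedy on $\widehat\rho$ starting from $B$. Put
$$\Lambda=\lceil C\ln(n/\delta)\rceil,\qquad K_j=j\ln(en/j)+\Lambda.$$
There are at most $(en/j)^j$ sets of size at most $j$. Also $K_k=O(kH)$, because $\ln n\le k\ln(en/k)$.

### D.1 Blockers

The first lemma is a version of Zhang's bound on the cost of a stopped search. We prove it by a symmetry argument of the kind used for stable committees (Jiang et al., 2020).

**Lemma D.1.** If $B$ consists of $b\ge0$ independent draws from a distribution $\mu$ on $V$, then
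$$\mathbb E\sum_v\mu(v)\lambda_B(v)\le\frac{\rho_{b+1}}{b+1}.$$

*Proof.* Take $b+1$ draws. For each of them, consider the event that it is expanded when the other $b$ draws block the search. Each of these events has probability equal to the left side. The events are disjoint, and each implies that $R$ meets the set of draws. That has probability at most $\rho_{b+1}$. $\square$

Call $B$ *affordable* if, for some integer $0\le j\le k$,
$$|B|+j\le\frac{k\rho_j}{2\rho_k}+\epsilon k.$$
This condition concerns only the size of $B$, and it implies $|B|+j\le k$.

**Lemma D.2.** Let $B$ be affordable. Run at least $CK_k/(\epsilon^2\rho_k)$ searches blocked by $B$, and then $k-|B|$ Greedy steps from $B$. With probability at least $1-e^{-\Lambda}$, the resulting set $S$ has $\rho(S)\ge(1-1/e-3\epsilon)\rho_k$.

*Proof.* By the Chernoff bound and a union bound, $|\widehat\rho-\rho|\le\epsilon\rho_k$ on all feasible sets with the stated probability. Let $j$ witness affordability, and put $a=\rho_j/(2\rho_k)\le1/2$. After $j$ steps, the empirical value is at least
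$$(1-1/e)(\rho_j-\epsilon\rho_k)\ge(a-\epsilon)\rho_k.$$
Its shortfall below $(1-\epsilon)\rho_k\le\widehat\rho(S^*)$ is thus at most $(1-a)\rho_k$. At least $(1-a-\epsilon)k$ steps remain. Since $xe^{-x}\le1/e$, the final shortfall is at most
$$(1-a)e^{-(1-a)}e^\epsilon\rho_k\le(1/e+\epsilon)\rho_k.$$
Passing from $\widehat\rho$ to $\rho$ loses another $\epsilon\rho_k$. $\square$

For $j\ge1$ and $|B|\le j$, define $\mathrm{Test}(B,j,\Gamma)$ as follows. Run $\lceil CK_j/\Gamma\rceil$ searches blocked by $B$, and take $j$ Greedy steps from $B$. Accept if the empirical value is at least $\Gamma$. Call the outcome *correct* if it is an acceptance with $\rho_j>\Gamma/4$ or a rejection with $\rho_j<4\Gamma$.

**Lemma D.3.** A test is correct with probability at least $1-e^{-\Lambda}$.

*Proof.* Suppose $\rho_j\ge4\Gamma$. With the stated probability, an optimal set for budget $j$ has empirical value at least $2\Gamma$. Greedy then reaches $(1-1/e)\cdot2\Gamma\ge\Gamma$.

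Suppose $\rho_j\le\Gamma/4$. Then $\rho(B\cup A)\le\Gamma/2$ whenever $|A|\le j$. By the Chernoff bound and a union bound, none of these sets has empirical value $\Gamma$ or more, again with the stated probability. $\square$

### D.2 The algorithm

Let $\mathcal J$ be the set of powers of two $j\ge1$ with $\epsilon k/2<j\le k$. In the following algorithm, nodes are drawn independently from the distribution $w/w(V)$.

> **Algorithm 2.**
>
> 1. For each $j\in\mathcal J\cup\{k\}$, form $B_j$ from $j$ draws. Run $\mathrm{Test}(B_j,j,\Gamma)$ for $\Gamma=1,\frac12,\frac14,\dots$, stopping after the first test that accepts or has $\Gamma\le j/(4n)$. Set $r_j=\Gamma/4$.
> 2. Say that $j\in\mathcal J$ *passes* if $r_j/j\ge128\,r_k/k$. Let $b$ be the largest passing value. If none passes, let $b=\min\mathcal J-1$.
> 3. Form $B$ from $b$ fresh draws, and run $\lceil CK_k/(\epsilon^2r_k)\rceil$ searches blocked by $B$. Complete $B$ greedily to $k$ nodes.

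**Lemma D.4.** With probability at least $1-\delta$, Algorithm 2 returns a $(1-1/e-3\epsilon)$-approximate solution. Its expected running time is $O(\epsilon^{-2}w(V)H)$.

*Proof.* There are $O(\log^2n)$ tests, so all of them are correct except with probability at most $\delta/(2n)$. Assume that they are. A correct test with $\Gamma\le j/(4n)$ accepts, so each loop in Step 1 ends with an acceptance. The preceding test, if there was one, rejected. Hence $r_j\le\rho_j\le32r_j$. Consequently,
$$j\text{ passes}\ \Rightarrow\ \frac{\rho_j}j\ge\frac{4\rho_k}k,\qquad\qquad j\text{ fails}\ \Rightarrow\ \frac{\rho_j}j\le\frac{2^{12}\rho_k}k.$$

We claim that $B$ is affordable and that
$$\frac{\rho_{b+1}}{b+1}\le\frac{2^{13}\rho_k}k.\tag{3}$$

- Suppose $b$ passes. Then $|B|+b\le2b\le k\rho_b/(2\rho_k)$, so $B$ is affordable. Also $b\le k/4$, so $2b$ lies in $\mathcal J$ and fails. Now $\rho_{b+1}/(b+1)\le\rho_{2b}/b$ gives (3).
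- Suppose no value passes. Then $b\le\epsilon k$, so $B$ is affordable with $j=0$. Inequality (3) holds because $b+1$ fails.

Lemma D.2 now gives the approximation guarantee.

For the running time, first count the batches that start before any test has been incorrect. Those for a given $j$ have $\Gamma\ge\rho_j/8$, so their total size is bounded by a deterministic quantity of order $K_j/\rho_j$. By Lemma D.1 and $\rho_j\ge j/n$, a search blocked by $B_j$ takes expected time $O(w(V)\rho_j/j)$. Greedy adds $O(n)$ time for each of the $O(\log(en/j))$ batches. Step 1 therefore takes expected time of order
$$w(V)\sum_{j\in\mathcal J\cup\{k\}}\frac{K_j}j=O\left(w(V)\Big(\log\frac2\epsilon\,\log\frac{2en}{\epsilon k}+\frac\Lambda{\epsilon k}\Big)\right)=O\big(w(V)H/\epsilon\big).$$
Step 3 runs $O(K_k/(\epsilon^2\rho_k))$ searches. By (3) and Lemma D.1, each takes expected time $O(w(V)\rho_k/k)$. The total is $O(\epsilon^{-2}w(V)H)$.

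After an incorrect test, we still have $\Gamma\ge j/(8n)$ in every test, and a fresh search takes expected time $O(w(V))$. The remaining work is thus at most $O(n)$ times the claimed bound. It is incurred with probability at most $1/n$. $\square$

*Proof of Theorem 3.6.* Build reverse adjacency lists in time $O(m_{\rm tot})$. To generate $R$, choose a uniform pair $(i,x)$ with $x\in V_i$, and list the nodes in the order of a reverse breadth-first search of depth $\tau$ from $x$ in $G_i$. Then $\rho(S)=\ell f(S)/\sum_i|V_i|$. Expanding a node scans its in-edges in $G_i$. We may therefore take $w(v)=1+\max_i\deg^{\rm in}_{G_i}(v)$, so that $w(V)=n+m_\star$. Apply Lemma D.4 with $\epsilon/3$. $\square$

## E Influence maximization in independent cascade models

Let $R$ be the order of a reverse breadth-first search of depth $\tau$ from a uniform node in a random live-edge graph. Then $\rho=f/n$ (Borgs et al., 2014). The live in-edges of different nodes are independent, so those of $v$ can be drawn at the moment $v$ is expanded.

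*Proof of Theorem 3.7.* After $O(n+m)$ preprocessing, subset sampling allows us to take $w(v)=1+\sum_{e\text{ into }v}p_e$. Then $w(V)=n+\overline m$. Apply Lemma D.4 with $\epsilon/3$. $\square$

To prove Theorem 3.8, we control the largest load instead of the weighted average.

> **Algorithm 3.** Start with $B=\emptyset$. For $\Gamma=k,k/2,k/4,\dots$:
>
> 1. Set $\alpha=144\Lambda\Gamma/k$ and $U=V$.
> 2. For $b=0,1,2,4,\dots$, repeat the following $\Lambda$ times, and go to Step 3 as soon as $U$ is empty.
>    - Add $b$ independent uniform draws from $U$ to $B$.
>    - Run $\lceil C\Lambda/\alpha\rceil$ searches blocked by $B$.
>    - Delete from $U$ every node expanded in at most an $8\alpha$ fraction of these searches.
> 3. If $\mathrm{Test}(B,k,\Gamma)$ accepts, run $\lceil4CK_k/(\epsilon^2\Gamma)\rceil$ fresh searches blocked by $B$. Complete $B$ greedily to $k$ nodes and return the result.

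**Lemma E.1.** With probability at least $1-\delta$, Algorithm 3 returns a $(1-1/e-3\epsilon)$-approximate solution and expands each node $O(\Lambda^4+\epsilon^{-2}\Lambda^2)$ times.

*Proof.* Let $j(\alpha)=\max\{j\ge0:\rho_j\ge\alpha j\}$. Since $\rho_{2j}\ge\rho_j$, we have $j(\alpha/2)\ge2j(\alpha)$. We show by induction that, outside the failure events named below, each iteration of the outer loop starts with
$$\rho_k\le8\Gamma,\qquad\max_v\lambda_B(v)\le32\alpha,\qquad|B|\le4\Lambda j(\alpha).\tag{4}$$
This is clear for the first iteration. Assume (4), and write $j=j(\alpha)$. Then $\alpha\ge18\Lambda\rho_k/k>\rho_k/k$, which implies $j<k$.

*Step 2 adds few blockers.* Consider a repetition with $b\ge j$, so that $\rho_{b+1}/(b+1)<\alpha$. Apply Lemma D.1 with $\mu$ uniform on $U$. After the new draws, the expected average load on $U$ is below $\alpha$. In expectation, at most a quarter of $U$ then has load above $4\alpha$. By the Chernoff bound, each other node stays in $U$ with probability at most $1/4$.

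Each such repetition therefore halves $|U|$ in expectation. Except with probability $n2^{-\Lambda}$, Step 2 ends no later than the first value $b\ge j$, and this value is at most $2j$. Step 2 thus adds at most $4\Lambda j$ nodes, and afterwards $|B|\le8\Lambda j\le4\Lambda j(\alpha/2)$.

*Step 2 halves the bound on the loads.* In a given repetition, a node of load above $16\alpha$ is deleted with probability at most $e^{-\Lambda}$. If this never happens, all loads are at most $16\alpha$ when Step 2 ends.

*The blockers are affordable.* We have
$$|B|+j\le9\Lambda j\le\frac{9\Lambda\rho_j}\alpha\le\frac{k\rho_j}{2\rho_k}.$$
In particular, $|B|\le k$, and Lemma D.3 applies to the test. A correct rejection gives $\rho_k<4\Gamma$, which completes (4) for the next iteration. A correct acceptance gives $\rho_k>\Gamma/4$, and Lemma D.2 then proves the approximation guarantee.

*Counting expansions.* By (4), $\Gamma\ge\rho_k/8\ge k/(8n)$. So there are $O(\log n)$ iterations, each with $O(\Lambda\log n)$ batches in Step 2. Loads are at most $32\alpha$ throughout an iteration, and $K_k=O(k\Lambda)$. The expected number of expansions of a given node is therefore

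- $O(\Lambda)$ in a batch of Step 2,
- $O(\Lambda^2)$ in a test, and
- $O(\epsilon^{-2}\Lambda^2)$ in the final batch.

By the Chernoff bound, each count exceeds a constant multiple of its bound with probability at most $e^{-\Lambda}$. Summing over the batches gives the claimed number of expansions. All the failure events together have probability $O(n\Lambda^32^{-\Lambda})\le\delta$. $\square$

*Proof of Theorem 3.8.* Run Algorithm 3 with $\epsilon/3$. When a node $v$ is expanded for the $i$-th time in the whole run, read its live in-edges from the $i$-th sample. These lists are independent over the pairs $(v,i)$, no list is read twice, and a search expands each node at most once. The searches therefore have exactly the required joint distribution. By Lemma E.1, with probability at least $1-\delta$ the algorithm succeeds without exhausting $\ell=O(\Lambda^4+\epsilon^{-2}\Lambda^2)$ samples.

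In that event $\Gamma\ge k/(8n)$ throughout, so there are $O(n\ell)$ searches in $O(\ell)$ batches. Each batch has overhead $O(n)$, and each edge of each sample is read at most once. The running time is $O(n\ell+\sum_i|E_i|)$. The algorithm declares failure if it exceeds this time, the number of samples, or the budget $k$. $\square$
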